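\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\qM}{$q$-matroid}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\stack}[2]{\left(\begin{smallmatrix}#1\\[.3ex]#2\end{smallmatrix}\right)}

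\begin{document}
\title{Representing the Direct Sum of $q$-Matroids\\ Using Noncommutative Scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A direct sum of representable \qM{}s need not be representable. We show that the only obstacle is the commutativity of the scalars.
A \qM{} is represented by an $\F_q$-linear rank-metric code if and only if all its irreducible summands are, and the same holds for representability over division rings.
The minors of direct sums of representable \qM{}s are exactly the \qM{}s representable over one particular division ring, the ring of fractions of the $q$-linearized polynomials.
Over fields, we use cyclic flats to characterize the \qM{}s whose direct sum with every representable \qM{} is representable.
We also prove that the direct sum of two full $\F_{q^m}$-representable \qM{}s, each of dimension greater than $2m(m-1)^2$, is representable over no field.
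\end{abstract}

\section{Introduction}\label{S-Intro}

A \qM{} is a function on the subspace lattice of a finite vector space that obeys the rank axioms of a matroid.
Much of the interest in \qM{}s comes from rank-metric codes, which supply two notions of representability.
Every $\F_{q^m}$-linear code defines a \qM{}~\cite{JuPe}, and the \qM{}s arising this way are called representable.
An $\F_q$-linear code of $n\times m$ matrices defines a rank function with values in $\frac1m{\mathbb Z}$; see~\cite{GJPoly}.
If these values are integers, the resulting \qM{} is called multilinear~\cite{AlDe}.
Representable \qM{}s are multilinear, and Alfarano and Degen~\cite{AlDe} report that no counterexample to the converse is known.
For related work on almost affine rank-metric codes see~\cite{BoDi}.

The direct sum of \qM{}s is due to Ceria and Jurrius~\cite{CeJu}.
Gluesing-Luerssen and Jany~\cite{GJDec} determined its cyclic flats and proved that every \qM{} splits into irreducible summands in an essentially unique way.
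For matroids, the analogous decomposition reduces representability over a field to the components.
For \qM{}s it does not: in~\cite{GJRep} the same authors found a representable \qM{} whose direct sum with itself is not representable.
They left open whether representability of a direct sum can be characterized in terms of the summands; see also the open problems in~\cite{GJCop}.
The positive results obtained since then concern special summands, namely uniform \qM{}s~\cite{AJNZ,BPZ} and transversal \qM{}s whose cyclic flats are coordinate subspaces~\cite{Ful}.

In this paper we treat arbitrary summands, and we find that the direct sum is always represented by a block diagonal matrix once the scalars are allowed not to commute.
In Section~\ref{S-Div} we prove that representability over division rings is preserved by direct sums.
For representable summands a single division ring suffices, namely the ring of fractions~$\DD$ of the $q$-linearized polynomials over the algebraic closure of~$\F_q$.
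Section~\ref{S-Minors} contains the converse: every \qM{} representable over~$\DD$ is a minor of a direct sum of two representable \qM{}s.
This determines the class generated by the representable \qM{}s under direct sums and minors.

In Section~\ref{S-Codes} we return to finite codes and show that a direct sum of multilinear \qM{}s is multilinear.
A representing code is obtained by enlarging codes for the summands, applying a random isometry to each of them, and forming their direct sum.
For $m$-multilinear summands of total dimension~$n$, the number of columns needed is polynomial in~$n$ and~$m$.
Thus, for matrix codes as well as for division rings, the question from~\cite{GJRep} has the best possible answer: a \qM{} is representable in either sense exactly when its irreducible summands are.

The last two sections concern fields.
In Section~\ref{S-Obstr} we show that the example in~\cite{GJRep} is typical: for fixed~$m$, any two sufficiently large full $\F_{q^m}$-representable \qM{}s have a non-representable direct sum.
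All these sums are therefore multilinear without being representable.
In Section~\ref{S-Univ} we characterize the \qM{}s~$\cM$ for which $\cM\oplus\cN$ is representable for every representable~$\cN$.
They are the ones that remain representable whenever the ground field is enlarged and the cyclic flats are kept.
For an individual pair of summands covered by neither of these two results, we do not decide representability over a field.

The one deep tool we use is the theory of noncommutative rank, in the form of a theorem of Derksen and Makam~\cite{DeMa}.
It enters in Section~\ref{S-Codes}.
Sections~\ref{S-Div} and~\ref{S-Minors} rest on a perturbation argument combined with the cyclic core from~\cite{GJDec}.

\textbf{Notation:}
We write $\F=\F_q$ and denote its algebraic closure by~$\Fb$.
The subspace lattice of a finite-dimensional $\F$-space~$E$ is $\cL(E)$.
Vectors are columns unless stated otherwise, and a \emph{basis matrix} of a subspace is a matrix whose columns form a basis of it.
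All division rings contain~$\F$ in their center, and fields are commutative.
For $V\leq\F^n$ and a division ring~$D$, we write $V_D$ for the right $D$-span of~$V$ in~$D^n$.
Results of~\cite{GJDec} are numbered as in the version of February 2023.

\section{Basic Notions of $q$-Matroids and Their Representations}\label{S-Basics}

This section fixes terminology and records the facts needed later.
A \emph{\qM} is a pair $\cM=(E,\rho)$, where $\rho:\cL(E)\to{\mathbb Z}$ is monotone and submodular and satisfies $0\leq\rho(V)\leq\dim V$.
Its \emph{dimension} is $\dim E$ and its \emph{rank} is $\rho(E)$.
A subspace~$V$ is \emph{independent} if $\rho(V)=\dim V$, and a \emph{basis} if moreover $\rho(V)=\rho(E)$.
Every~$V$ contains an independent space of dimension $\rho(V)$, and every independent space lies in a basis~\cite{JuPe}.
We call~$V$ \emph{cyclic} if all its subspaces of codimension~1 have rank $\rho(V)$, and a \emph{flat} if all larger spaces have larger rank.
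The set of cyclic flats is $\cZ(\cM)$.
A \emph{loop} is a 1-dimensional space of rank~0, and~$\cM$ is \emph{full} if it has no loops and~$E$ is cyclic.
The \emph{contraction} of $T\leq E$ has ground space $E/T$ and rank function $V/T\mapsto\rho(V)-\rho(T)$.
A \emph{minor} is a contraction of a restriction.
We do not distinguish between \qM{}s that differ by a linear isomorphism of the ground spaces.

Let $\cM_i=(E_i,\rho_i)$, $i=1,\ldots,t$, be \qM{}s, and let $\pi_i$ be the projections of $E=E_1\oplus\cdots\oplus E_t$.
The \emph{direct sum} $\cM_1\oplus\cdots\oplus\cM_t$ has ground space~$E$ and rank function
\begin{equation}\label{e-DS}
   \rho(V)=\min_{X\leq V}\Big(\dim V/X+\sum_{i=1}^t\rho_i(\pi_iX)\Big).
\end{equation}
For $t=2$ this is the definition.
The general case follows by induction: if~$\pi'$ is the projection onto the first $t-1$ summands, a pair $X\leq V$, $X'\leq\pi'X$ in the iterated minimum may be replaced by $X\cap\pi'^{-1}(X')$.
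Each~$\cM_i$ is the restriction of the sum to~$E_i$, and ranks add on spaces of the form $V_1\oplus\cdots\oplus V_t$ with $V_i\leq E_i$ \cite[Thm.~5.6]{GJDec}.

The \emph{union} $\cM_1\vee\cM_2$ of two \qM{}s on the same ground space has rank function
\begin{equation}\label{e-Union}
   V\longmapsto\min_{X\leq V}\big(\dim V/X+\rho_1(X)+\rho_2(X)\big).
\end{equation}
It is the restriction of $\cM_1\oplus\cM_2$ to the diagonal.
Conversely, $\cM_1\oplus\cM_2$ is the union of the \qM{}s with rank functions $\rho_1\circ\pi_1$ and $\rho_2\circ\pi_2$.

\begin{theo}[{\cite[Thm.~3.6, Prop.~3.10, Cor.~4.6, Thms.~7.9 and~7.15]{GJDec}}]\label{T-Known}
Let $\cM=(E,\rho)$ be a \qM{} and $V\in\cL(E)$.
\begin{itemize}
\item[(a)] $V$ contains a cyclic space~$X$, its cyclic core, with $\rho(V)=\rho(X)+\dim V/X$.
\item[(b)] $\rho(V)=\min_{Z\in\cZ(\cM)}\big(\rho(Z)+\dim(V+Z)/Z\big)$.
\item[(c)] $\cM$ is the direct sum of a \qM{} of rank~0, a \qM{} in which all spaces are independent, and a full \qM{}, called the \emph{full component} of~$\cM$.
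\item[(d)] $\cM$ is a direct sum of irreducible \qM{}s, and these are unique up to order.
\end{itemize}
\end{theo}

\begin{lemma}\label{L-Minor}
If $\cM_i'$ is a minor of~$\cM_i$ for $i=1,2$, then $\cM_1'\oplus\cM_2'$ is a minor of $\cM_1\oplus\cM_2$.
\end{lemma}

\begin{proof}
For restrictions this is clear from~\eqref{e-DS}.
For contractions we use \cite[Prop.~5.4]{GJDec}, by which $\rho(V)$ is the minimum of $\rho_1(X_1)+\rho_2(X_2)+\dim(V+X)/X$ over all $X=X_1\oplus X_2$ with $X_i\leq E_i$.
Let~$V$ contain $T=T_1\oplus T_2$.
Replacing~$X$ by $X+T$ lowers the last term by $\dim(X+T)/X$ and raises the first two together by at most that amount.
So we may assume $X\geq T$.
Subtracting $\rho(T)=\rho_1(T_1)+\rho_2(T_2)$ gives the same formula for $\cM_1/T_1\oplus\cM_2/T_2$.
\end{proof}

\begin{defi}\label{D-Rep}
Let~$D$ be a division ring.
A matrix~$G$ over~$D$ with~$n$ columns \emph{represents} the \qM{} $\cM_G=(\F^n,\rho)$ given by $\rho(V)=\rk(GY)$, where~$Y$ is a basis matrix of~$V$.
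We then call~$\cM_G$ \emph{$D$-representable}.
A \qM{} is \emph{representable} if it is $K$-representable for some finite field $K\supseteq\F$.
\end{defi}

Thus $\rho(V)$ is the dimension of the right $D$-space $G(V_D)$, and
\begin{equation}\label{e-Null}
   \dim V-\rho(V)=\dim_D(V_D\cap\ker G).
\end{equation}

A code $\cC\leq\F^{n\times m}$ represents the rank function $V\mapsto\frac1m(\dim\cC-\dim\cC(V^\perp))$, where $\cC(V^\perp)$ is the set of codewords whose columns lie in~$V^\perp$.
Define $\varphi:\F^n\otimes\F^m\to\cC^*$ by $\varphi(v\otimes w)(M)=v^{\sf T}Mw$.
The annihilator of $\varphi(V\otimes\F^m)$ is $\cC(V^\perp)$, and every surjective linear map on $\F^n\otimes\F^m$ comes from a code in this way.
Hence the following agrees with the definition in~\cite{AlDe}, except that we allow $m=1$.

\begin{defi}\label{D-Multi}
The \qM{} $(E,\rho)$ is \emph{$m$-multilinear} if there is a linear map~$\varphi$ on $E\otimes\F^m$ with $\dim\varphi(V\otimes\F^m)=m\rho(V)$ for all $V\in\cL(E)$.
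It is \emph{multilinear} if this holds for some~$m$.
\end{defi}

Every $\F_{q^m}$-representable \qM{} is $m$-multilinear, and an $m$-multilinear \qM{} is $md$-multilinear for all $d\geq1$.

\begin{lemma}\label{L-Easy}\
\begin{itemize}
\item[(a)] $D$-representability and $m$-multilinearity are inherited by minors.
\item[(b)] If $G_1,G_2$ are matrices over~$D$ with~$n$ columns, then the rank function represented by $\stack{G_1}{G_2}$ is at most that of $\cM_{G_1}\vee\cM_{G_2}$.
\item[(c)] If $\cM_1\oplus\cM_2$ is $D$-representable, then it is represented by a matrix $\diag(G_1,G_2)$ over~$D$, where~$G_i$ has full row rank and represents~$\cM_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) To restrict, restrict the map. To contract~$T$, compose with the quotient by $G(T_D)$ or by $\varphi(T\otimes\F^m)$.
\\
(b) The rank of the stacked matrix on~$V$ exceeds its rank on $X\leq V$ by at most $\dim V/X$, and the latter rank is at most $\rho_1(X)+\rho_2(X)$.
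\\
(c) Since $\rho(E)=\rho(E_1)+\rho(E_2)$, the images of~$E_1$ and~$E_2$ span complementary subspaces of the column space. See also \cite[Thm.~3.4]{GJRep}.
\end{proof}

\section{The Direct Sum over Division Rings}\label{S-Div}

The union of two representable matroids is represented by stacking the two matrices after scaling the columns of one of them generically~\cite{PiWe}.
This cannot be copied for \qM{}s, because scaling the columns independently changes the \qM{}.
What remains is to multiply all columns by the same scalar, and over a field that is merely a row operation.
Over a division ring, however, passing from~$G$ to~$Gg$ preserves the \qM{} and moves the kernel.
We show that this single parameter~$g$ is enough.

\begin{defi}
A division ring is \emph{ample} if its center is~$\F$ and each of its finite subsets commutes elementwise with some infinite subfield.
\end{defi}

\begin{exa}\label{E-Ore}
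Let $\Fb[\tau]$ be the skew polynomial ring with $\tau a=a^q\tau$ for $a\in\Fb$, that is, the ring of $q$-linearized polynomials under composition~\cite{Ore}.
It is a left and right Ore domain, and we denote its division ring of fractions by~$\DD$.
Thus~$\DD$ is the union of the rings of fractions $K(\tau)$ of $K[\tau]$, where $K=\F_{q^N}$ and $N\geq1$.
Since $K(\tau)$ commutes with the infinite field $\F(\tau^N)$, the second condition for ampleness holds.
For the first, embed~$\DD$ in the skew Laurent series ring $\Fb((\tau))$.
A series $\sum a_i\tau^i$ commuting with all of~$\Fb$ equals~$a_0$, and~$a_0$ commutes with~$\tau$ only if $a_0\in\F$.
Hence~$\DD$ is ample.
As $\Fb\subset\DD$, every representable \qM{} is $\DD$-representable.
\end{exa}

\begin{lemma}\label{L-Ample}
Any two division rings $D_1,D_2$ embed over~$\F$ in a common ample division ring.
\end{lemma}

\begin{proof}
By a theorem of Cohn \cite[Sec.~5.3]{Cohn}, the free product $D*_\F D'$ of two division algebras over~$\F$ embeds in a division algebra over~$\F$.
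Choose $D^{(0)}\supseteq D_1*_\F D_2$ and $D^{(j+1)}\supseteq D^{(j)}(\xi_j)*_\F\F(\eta_j)$, where~$\xi_j$ is an indeterminate commuting with~$D^{(j)}$ and~$\eta_j$ is a further indeterminate.
Then $D^{(j)}$ commutes with $\F(\xi_j)$, while no element of $D^{(j)}\setminus\F$ commutes with~$\eta_j$.
So $\bigcup_jD^{(j)}$ is ample.
\end{proof}

The next lemma is standard. The one after it adapts a familiar argument for matrix spaces of bounded rank, which goes back to Flanders~\cite{Fla}.

\begin{lemma}\label{L-Indep}
Let~$D$ have center~$\F$ and let $d_1,\ldots,d_l\in D$ be linearly independent over~$\F$.
If $c_1,\ldots,c_l\in D$ satisfy $\sum_ac_ahd_a=0$ for all $h\in D$, then all~$c_a$ are zero.
\end{lemma}

\begin{proof}
Otherwise take such a relation with the least positive number of nonzero coefficients, and multiply it on the left so that one coefficient is~1.
For $y\in D$, substitute $yh$ for~$h$ and subtract~$y$ times the original relation.
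This yields a shorter relation with coefficients $c_ay-yc_a$.
Hence all~$c_a$ are central, and $h=1$ gives a contradiction.
\end{proof}

\begin{lemma}\label{L-Pencil}
Let~$\Lambda$ be a subfield of the center of a division ring~$D_0$, and let $P,Q$ be matrices of the same size over~$D_0$.
\begin{itemize}
\item[(a)] $\rk(P+zQ)\geq\rk P$ for all but finitely many $z\in\Lambda$.
\item[(b)] If $\lambda P=0$, $Pu=0$ and $\lambda Qu\neq0$ for a row~$\lambda$ and a column~$u$ over~$D_0$, then $\rk(P+zQ)>\rk P$ for all but finitely many $z\in\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Passing to a submatrix, we may assume that~$P$ is invertible.
If $P+zQ$ is singular, then $-z^{-1}$ is an eigenvalue of $P^{-1}Q$.
Eigenvectors for distinct central eigenvalues are linearly independent, so this happens for only finitely many~$z$.
\\
(b) We may assume $P=\diag(I_r,0)$.
By hypothesis~$Q$ has a nonzero entry~$c$ outside the first~$r$ rows and outside the first~$r$ columns.
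Take the square submatrix of $P+zQ$ of size $r+1$ determined by~$I_r$ and this entry, and divide its last row by~$z$.
The result has the form $P'+zQ'$, where $P'=\left(\begin{smallmatrix}I_r&0\\ *&c\end{smallmatrix}\right)$ is invertible. Now apply~(a).
\end{proof}

We come to our first main result.

\begin{theo}\label{T-Union}
Let~$D$ be ample and let $G_1,G_2$ be matrices over~$D$ with the same number of columns.
Then there is a nonzero $g\in D$ such that $\stack{G_1}{G_2g}$ represents $\cM_{G_1}\vee\cM_{G_2}$.
Given finitely many pairs $(G_1,G_2)$, one~$g$ serves for all of them.
\end{theo}

\begin{proof}
1) For every subspace~$V$ fix a basis matrix~$Y$ and put
\[
   P_V(g)=\begin{pmatrix}G_1\\G_2g\end{pmatrix}Y=\begin{pmatrix}G_1Y\\G_2Yg\end{pmatrix},\qquad
   Q_V(h)=\begin{pmatrix}0\\G_2Yh\end{pmatrix}.
\]
Choose $g\in D$ so that the sum of the numbers $\rk P_V(g)$, taken over all given pairs and all~$V$, is maximal.
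This is a finite sum.
Let $h\in D$, and let~$\Lambda$ be an infinite subfield commuting with $g$, $h$, the entries of all given matrices, and any finite set of further elements that we need.
Then
\[
   P_V(g+zh)=P_V(g)+zQ_V(h)\quad\text{for } z\in\Lambda,
\]
and Lemma~\ref{L-Pencil} applies in the centralizer of~$\Lambda$.
By its part~(a), for all but finitely many~$z$ none of the ranks decreases when~$g$ is replaced by $g+zh$.
Taking $h=1$, we may therefore assume $g\neq0$.
Part~(b) and the maximality of the sum now give, for every~$V$,
\begin{equation}\label{e-First}
   \lambda P_V(g)=0,\ \ P_V(g)u=0\quad\Longrightarrow\quad\lambda Q_V(h)u=0\ \text{ for all }h\in D.
\end{equation}
2) Fix one pair. Let~$\rho_i$ be the rank function of~$\cM_{G_i}$, and let $\cN=(\F^n,\rho)$ be represented by $\stack{G_1}{G_2g}$.
We claim that
\begin{equation}\label{e-Cyc}
   \rho(X)=\rho_1(X)+\rho_2(X)\ \text{ for every cyclic space~$X$ of~$\cN$.}
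\end{equation}
Let~$Y$ be the basis matrix of~$X$, let $r=\dim X$, and write $P=P_X(g)$.
Every $u\in\ker P$ can be written as $u=\sum_ax_ad_a$ with $x_a\in\F^r$ and $\F$-linearly independent $d_a\in D$.
The vectors~$x_a$ obtained from all $u\in\ker P$ span~$\F^r$.
Indeed, otherwise $\ker P\subseteq H_D$ for some $H\leq\F^r$ of codimension~1.
By~\eqref{e-Null} the subspace $YH$ of~$X$ would then have rank $\rho(X)-1$, although~$X$ is cyclic.

Now let $\lambda=(\lambda_1,\lambda_2)$ satisfy $\lambda P=0$, and put $w=\lambda_2G_2Y$.
For $u=\sum_ax_ad_a\in\ker P$, the conclusion of~\eqref{e-First} reads $\sum_a(wx_a)hd_a=0$ for all $h\in D$.
Lemma~\ref{L-Indep} gives $wx_a=0$ for all~$a$.
Since these vectors span~$\F^r$, we get $\lambda_2G_2Y=0$, and then also $\lambda_1G_1Y=0$.
So the left kernel of~$P$ is the direct sum of the left kernels of $G_1Y$ and~$G_2Y$, which proves~\eqref{e-Cyc}.
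\\
3) Let~$V$ be arbitrary and let~$X$ be its cyclic core in~$\cN$.
By Theorem~\ref{T-Known}(a) and~\eqref{e-Cyc} we have $\rho(V)=\dim V/X+\rho_1(X)+\rho_2(X)$, which is at least the value~\eqref{e-Union}.
Since~$G_2g$ represents~$\cM_{G_2}$, the opposite inequality is Lemma~\ref{L-Easy}(b).
\end{proof}

\begin{cor}\label{C-Div}\
\begin{itemize}
\item[(a)] Let~$D$ be ample and let $G_1,G_2$ be any matrices over~$D$. Then $\cM_{G_1}\oplus\cM_{G_2}$ is represented by $\diag(G_1,G_2g)$ for some $g\in D$.
In particular, every direct sum of representable \qM{}s is $\DD$-representable.
\item[(b)] A \qM{} is representable over some division ring if and only if each of its irreducible summands is.
\end{itemize}
\end{cor}

\begin{proof}
For~(a) apply Theorem~\ref{T-Union} to $(G_1\mid0)$ and $(0\mid G_2)$.
Part~(b) follows from~(a) and Lemmas~\ref{L-Ample} and~\ref{L-Easy}(a).
\end{proof}

\section{The Minors of Direct Sums of Representable $q$-Matroids}\label{S-Minors}

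In this section we show that nothing less than~$\DD$ will do: every $\DD$-representable \qM{} occurs inside a direct sum of representable ones.
We first build a copy of~$\tau$ from two conjugate finite fields, and then introduce auxiliary unknowns in the manner of Higman's linearization~\cite{Hig}.
Rings of linearized polynomials have been used before to represent algebraic matroids; see for instance~\cite{Lin}.

\begin{lemma}\label{L-Twist}
Let $K\neq\F$ be a finite extension of~$\F$ and $\beta\in K\setminus\F$. For nonzero $g\in\DD$ set
\[
    \theta_g=\sum_{a\in K^\times}a^{-q}\,(g^{-1}\beta g)\,a.
\]
\begin{itemize}
\item[(a)] If $\theta_g\neq0$, then there is an embedding $K(\tau)\to\DD$ that fixes~$K$ and sends~$\tau$ to~$\theta_g$.
\item[(b)] $\theta_{1+\tau}\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $b\in K^\times$, the substitution $a\mapsto ab^{-1}$ shows $\theta_gb=b^q\theta_g$.
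So $\tau\mapsto\theta_g$ defines a ring homomorphism $K[\tau]\to\DD$.
If its kernel were nonzero, its image would be a finite domain and hence commutative by Wedderburn's theorem.
But $\theta_g\beta=\beta^q\theta_g\neq\beta\theta_g$.
Thus the homomorphism is injective and extends to the ring of fractions.
\\
(b) In $\Fb((\tau))$ we have $(1+\tau)^{-1}\beta(1+\tau)=\beta+(\beta-\beta^q)\tau+\cdots$.
Hence the coefficient of~$\tau$ in $\theta_{1+\tau}$ is $|K^\times|(\beta-\beta^q)=\beta^q-\beta\neq0$.
\end{proof}

\begin{theo}\label{T-Closure}
For a \qM{}~$\cM$ the following are equivalent.
\begin{itemize}
\item[(i)] $\cM$ is $\DD$-representable.
\item[(ii)] $\cM$ is a minor of a direct sum of two representable \qM{}s.
\item[(iii)] $\cM$ can be obtained from representable \qM{}s by repeatedly taking direct sums and minors.
\end{itemize}
\end{theo}

\begin{proof}
``(ii) $\Rightarrow$ (iii)'' is trivial, and ``(iii) $\Rightarrow$ (i)'' follows from Corollary~\ref{C-Div}(a) and Lemma~\ref{L-Easy}(a).
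\\
``(i) $\Rightarrow$ (ii)''
Let $\cM=(\F^n,\rho)$ be represented by~$G$.
The entries of~$G$ lie in $K(\tau)$ for some finite field $K\supsetneq\F$.
After multiplying on the left by a common denominator, we may assume $G=G(\tau)=\sum_{j=0}^eG_j\tau^j$ with matrices~$G_j$ over~$K$ and $e\geq1$.
Fix $\beta\in K\setminus\F$.
By Lemma~\ref{L-Twist}(a), the matrix $G(\theta_g)=\sum_jG_j\theta_g^j$ also represents~$\cM$ whenever $\theta_g\neq0$.
\\
1) For nonzero $g\in\DD$ consider the following equations in unknown vectors $x,x',v_a,w_a$ over~$\DD$ of a common length, where $a\in K^\times$:
\begin{equation}\label{e-Gadget}
   v_a=ax,\qquad x'=\sum_{a\in K^\times}a^{-q}w_a,\qquad\beta g\,v_a-g\,w_a=0.
\end{equation}
They say that $x'=\theta_gx$, and they determine~$v_a$ and~$w_a$ from~$x$.
The first two kinds of equations have coefficients in~$K$.
The coefficients of the third kind are elements of~$K$ multiplied on the right by~$g$.

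We form two linear systems.
The first has unknowns $x_0,\ldots,x_e\in\DD^n$ and consists of the equation $\sum_jG_jx_j=0$ and, for each $j<e$, a copy of~\eqref{e-Gadget} with $(x,x')=(x_j,x_{j+1})$ and new auxiliary unknowns.
Its coefficient matrix is $\stack{H_1}{H_2g}$, where $H_1,H_2$ are matrices over~$K$ that do not depend on~$g$.
Projection onto~$x_0$ maps its solution space bijectively onto $\ker G(\theta_g)$.

The second system consists of~\eqref{e-Gadget} for vectors of length~1, together with $x'=0$.
Its coefficient matrix has the same form $\stack{H_1'}{H_2'g}$, and it has full column rank if and only if $\theta_g\neq0$.
\\
2) Choose~$g$ as in Theorem~\ref{T-Union} for the two pairs $(H_1,H_2)$ and $(H_1',H_2')$.
By Lemmas~\ref{L-Twist}(b) and~\ref{L-Easy}(b), the ground space of $\cM_{H_1'}\vee\cM_{H_2'}$ is independent.
So the second system has full column rank for our~$g$, and $\theta_g\neq0$.

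The matrix of the first system represents $\cN=\cM_{H_1}\vee\cM_{H_2}$.
Write the ground space of~$\cN$ as $\F^n\oplus T$, where~$\F^n$ corresponds to~$x_0$ and~$T$ to all other unknowns.
For $V\leq\F^n$, the solutions lying in $(V\oplus T)_\DD$ correspond bijectively to the elements of $V_\DD\cap\ker G(\theta_g)$.
By~\eqref{e-Null}, the rank of $V\oplus T$ in~$\cN$ is therefore $\rho(V)+\dim T$.
This means $\cN/T=\cM$.
Finally, $\cN$ is a restriction of $\cM_{H_1}\oplus\cM_{H_2}$, and both summands are $K$-representable.
\end{proof}

\section{The Direct Sum of Rank-Metric Codes}\label{S-Codes}

We now replace the scalar~$g$ by matrices over a finite field.
This yields finite codes of controlled size and applies to all multilinear summands.
For a space~$\cB$ of matrices and a subspace~$U$ of their domain, let $\cB(U)$ be the span of all $Bu$ with $B\in\cB$ and $u\in U$.

\begin{theo}[{\cite[Thm.~1.8]{DeMa} with \cite{King,BuDr}}]\label{T-DM}
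Let $\cB\leq\Fb^{a\times a}$ satisfy $\dim\cB(U)\geq\dim U$ for all $U\leq\Fb^a$.
Then $\cB\otimes\Fb^{d\times d}$ contains an invertible matrix for every $d\geq a$.
\end{theo}

By~\cite{King,BuDr}, the hypothesis says that a basis of~$\cB$ lies outside the null cone of the left-right action of ${\rm SL}_a\times{\rm SL}_a$.
This is the form in which it appears in~\cite{DeMa}.

Let $\cM_i=(E_i,\rho_i)$, $i=1,\ldots,t$, be $m$-multilinear of rank~$k_i$ with $E_i\neq0$, and let $\varphi_i:E_i\otimes\F^m\to\F^{k_im}$ be as in Definition~\ref{D-Multi}.
For a field $L\supseteq\F$ and $d\geq1$ identify $\F^m\otimes L^d$ with $L^{md}$.
Tensoring~$\varphi_i$ with the identity of~$L^d$ gives an $L$-linear map $\hat\varphi_i:E_i\otimes L^{md}\to L^{k_imd}$.
For a tuple $g=(g_1,\ldots,g_t)$ of matrices in $L^{md\times md}$ define
\[
   \Phi_g=\big(\hat\varphi_i\circ(\pi_i\otimes g_i)\big)_{i=1}^t:\ (E_1\oplus\cdots\oplus E_t)\otimes L^{md}\longrightarrow\bigoplus_{i=1}^tL^{k_imd}.
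\]
In terms of codes, we extend the scalars of the $i$th code to~$L$, write~$d$ codewords side by side, and multiply on the right by~$g_i$.
Then we take the direct sum of the~$t$ resulting codes.

\begin{theo}\label{T-Codes}
Let $\cM=(E,\rho)=\cM_1\oplus\cdots\oplus\cM_t$ have dimension~$n$ and rank $k\geq1$.
Let $d\geq km$ and $L=\F_{q^s}$, and suppose that
\[
   \varepsilon:=5nmd\,q^{k(n-k)-s}<1.
\]
Then, for a proportion of at least $1-\varepsilon$ of all tuples~$g$ over~$L$, the~$g_i$ are invertible and
\begin{equation}\label{e-Phi}
   \dim_L\Phi_g(V\otimes L^{md})=md\,\rho(V)\ \text{ for all }V\in\cL(E).
\end{equation}
In particular, $\cM$ is $mds$-multilinear.
\end{theo}

\begin{proof}
1) For every~$g$ and all $X\leq V$, the left side of~\eqref{e-Phi} is at most $md\big(\dim V/X+\sum_i\rho_i(\pi_iX)\big)$.
Hence ``$\leq$'' always holds in~\eqref{e-Phi}.
\\
2) Let~$B$ be a basis of~$\cM$.
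Since $k=\sum_ik_i$, the restriction of~$\Phi_g$ to $B\otimes L^{md}$ is given by a square matrix of size $kmd$ that depends linearly on~$g$.
Its determinant~$\Delta_B$ is a polynomial over~$\F$ in the entries of~$g$.
We show that $\Delta_B\neq0$.

Let $\cB\leq\Fb^{km\times km}$ be the space of these square matrices for $L=\Fb$ and $d=1$.
The corresponding space for general~$d$ is $\cB\otimes\Fb^{d\times d}$.
So it suffices to verify the hypothesis of Theorem~\ref{T-DM}.
Extend all maps to~$\Fb$, and for an $\Fb$-subspace $X\leq B_{\Fb}$ put
\[
   f(X)=\sum_{i=1}^t\dim\varphi_i(\pi_iX\otimes\Fb^m)-m\dim X.
\]
The function~$f$ is submodular.
Hence the sum of two minimizers is a minimizer, and there is a unique largest one.
As all the maps are defined over~$\F$, the function~$f$ is invariant under the Frobenius map, and so is its largest minimizer.
The reduced echelon basis of that minimizer therefore has entries in~$\F$, so the minimizer equals $(X_0)_{\Fb}$ for some $X_0\leq B$.
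The minimum of~$f$ is thus $m\big(\sum_i\rho_i(\pi_iX_0)-\dim X_0\big)$.
This number is nonnegative by~\eqref{e-DS}, because~$B$ is independent. Hence $f\geq0$.

Now let $U\leq B_{\Fb}\otimes\Fb^m$, and let~$X$ be the smallest subspace of $B_{\Fb}$ with $U\leq X\otimes\Fb^m$.
The spaces $({\rm id}\otimes h)(U)$ with $h\in\Fb^{m\times m}$ span $X\otimes\Fb^m$.
Since the~$g_i$ may be chosen independently, we obtain $\cB(U)=\bigoplus_i\varphi_i(\pi_iX\otimes\Fb^m)$.
Therefore
\[
   \dim\cB(U)=f(X)+m\dim X\geq m\dim X\geq\dim U,
\]
as required.
\\
3) There are fewer than $4q^{k(n-k)}$ subspaces of dimension~$k$ in~$E$, and $k,t\leq n$.
So the nonzero polynomial $\prod_B\Delta_B\cdot\prod_i\det g_i$ has degree at most $5nmd\,q^{k(n-k)}$.
By the Schwartz--Zippel lemma it vanishes on a proportion of at most~$\varepsilon$ of the tuples over~$L$.

Let~$g$ be any other tuple and $V\in\cL(E)$.
Choose an independent $I\leq V$ of dimension $\rho(V)$ and a basis $B\geq I$.
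Then~$\Phi_g$ is injective on $I\otimes L^{md}$, which gives ``$\geq$'' in~\eqref{e-Phi}.
Regarding~$\Phi_g$ as an $\F$-linear map on $E\otimes\F^{mds}$ proves the last statement.
\end{proof}

Taking $d=km$ and the least admissible~$s$, we obtain a code with $O\big(km^2(k(n-k)+\log(nm))\big)$ columns.

\begin{cor}\label{C-Codes}\
\begin{itemize}
\item[(a)] A \qM{} is multilinear if and only if each of its irreducible summands is.
\item[(b)] Unions of multilinear \qM{}s are multilinear.
\item[(c)] Every $\DD$-representable \qM{} is multilinear.
\end{itemize}
\end{cor}

\begin{proof}
Finitely many multilinear \qM{}s are $m$-multilinear for a common~$m$, and \qM{}s of rank~0 are trivially multilinear.
So direct sums preserve multilinearity by Theorem~\ref{T-Codes}, and minors do by Lemma~\ref{L-Easy}(a).
This gives~(a) and~(b), and with Theorem~\ref{T-Closure} also~(c).
\end{proof}

\begin{rem}
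For arbitrary $V\in\cL(E)$, let~$\cB_V$ be the space of the maps~$\Phi_g$ on $V\otimes\F^m$, where $L=\F$ and $d=1$.
The computation of $\cB(U)$ in step~2) and formula~\eqref{e-DS} give
\[
   m\rho(V)=\min_{U\leq V\otimes\F^m}\big(\dim\cB_V(U)+{\rm codim}\,U\big).
\]
The right side is the noncommutative rank of~$\cB_V$~\cite{FoRe}, which can be computed in deterministic polynomial time~\cite{IQS}; see~\cite{HaHi} for an approach through submodular functions on subspace lattices.
Thus the rank function of a direct sum can be evaluated in polynomial time from codes for the summands, without listing their cyclic flats.
\end{rem}

\section{An Obstruction over Fields}\label{S-Obstr}

We show next that noncommutative scalars can rarely be avoided.
For $\alpha\in\Fb\setminus\F$ let~$\cQ_\alpha$ be the \qM{} on $\F^2\oplus\F^2$ represented by $(I_2\mid\alpha I_2)$.
For $q=2$ and $\alpha=\beta\in\F_4$, the following lemma is \cite[Prop.~3.7]{GJRep}.
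The spaces $p\oplus p$ in its proof form a regulus; for another use of reguli in questions of representability see~\cite{QSWZZ}.

\begin{lemma}\label{L-Comm}
For all $\alpha,\beta\in\Fb\setminus\F$, the sum $\cQ_\alpha\oplus\cQ_\beta$ is representable over no field.
\end{lemma}

\begin{proof}
1) The \qM{}~$\cQ_\alpha$ has no loops, and every subspace~$X$ of dimension at least~3 has rank~2.
To see the latter, note that~$X$ contains a nonzero vector $(x_0,0)$.
Let~$b$ be a nonzero linear form on~$\F^2$ with $bx_0=0$.
If~$X$ had rank~1, every $(x,y)\in X$ would satisfy $bx+\alpha\,by=0$ and thus $bx=by=0$, forcing $\dim X\leq2$.

So in~$\cQ_\alpha$ and in~$\cQ_\beta$ every subspace has rank at least half its dimension.
Put $\kappa(x_1,x_2,y_1,y_2)=(x_1,y_1,x_2,y_2)$ and $V=\{(v,\kappa v)\mid v\in\F^4\}$.
Both projections are injective on~$V$, and therefore~\eqref{e-DS} shows that~$V$ is independent in $\cQ_\alpha\oplus\cQ_\beta$.
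\\
2) Since $\F^2\oplus0$ is a basis of~$\cQ_\alpha$, every representation of~$\cQ_\alpha$ can be brought into the form $(I_2\mid A)$ by row operations.
For each 1-dimensional $p\leq\F^2$ the space $p\oplus p$ has rank~1.
Hence $e_1,e_2$ and $e_1+e_2$ are eigenvectors of~$A$, and~$A$ is scalar.
By Lemma~\ref{L-Easy}(c), a representation of the sum over a field~$K$ may thus be assumed to have the diagonal blocks $G_1=(I_2\mid\alpha'I_2)$ and $G_2=(I_2\mid\beta'I_2)$ with $\alpha',\beta'\in K$.
The vector $v=(\alpha'\beta',-\alpha',-\beta',1)$ satisfies
\[
   G_1v=0,\qquad G_2\,\kappa v=\begin{pmatrix}\alpha'\beta'-\beta'\alpha'\\0\end{pmatrix}=0.
\]
By~\eqref{e-Null} the space~$V$ is dependent, contradicting~1).
\end{proof}

Commutativity was used only in the very last equality.
So in any representation of $\cQ_\alpha\oplus\cQ_\beta$ over a division ring, the scalars~$\alpha'$ and~$\beta'$ fail to commute.

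\begin{lemma}\label{L-Unavoid}
Let $m\geq2$. Every full $\F_{q^m}$-representable \qM{} of dimension $n>2m(m-1)^2$ has a minor~$\cQ_\alpha$.
\end{lemma}

\begin{proof}
Let $K=\F_{q^m}$, and choose coordinates so that the \qM{} is represented by $(I_k\mid A)$.
For a row $b\in\F^{1\times k}$ and a column $c\in\F^{n-k}$, let $\langle b,c\rangle$ be the class of $bAc$ in the $(m-1)$-dimensional $\F$-space $K/\F$.
This pairing is nondegenerate on both sides.
Indeed, if $c\neq0$ and $Ac\in\F^k$, then $(-Ac,c)$ spans a loop.
If $b\neq0$ and $bA$ has entries in~$\F$, then the kernel of the form $(b\mid bA)$ is a subspace of~$\F^n$ of codimension~1 and of rank less than~$k$, so~$\F^n$ is not cyclic.

Choose pairs $(b_1,c_1),\ldots,(b_l,c_l)$, with~$l$ maximal, such that $\langle b_i,c_j\rangle\neq0$ exactly when $i=j$.
The spaces
\[
   B'=\{b\mid\langle b,c_i\rangle=0\text{ for all }i\},\qquad C'=\{c\mid\langle b_i,c\rangle=0\text{ for all }i\}
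\]
have codimension at most $l(m-1)$, and $\langle B',C'\rangle=0$ by maximality.
By nondegeneracy~$B'$ embeds in ${\rm Hom}(\F^{n-k}/C',K/\F)$.
Hence $k\leq l(m-1)+l(m-1)^2=lm(m-1)$, and the same bound holds for $n-k$.
The assumption on~$n$ thus forces $l\geq m$.

Consequently the classes $\langle b_i,c_i\rangle$ are linearly dependent.
After renumbering we have $\langle b_1,c_1\rangle=\sum_{i\geq2}\mu_i\langle b_i,c_i\rangle$ with $\mu_i\in\F$.
Put $b=\sum_{i\geq2}\mu_ib_i$ and $c=\sum_{i\geq2}c_i$. Then
\[
   \begin{pmatrix}b_1\\b\end{pmatrix}A\,(c_1\mid c)=\alpha I_2+R\quad\text{ with }\alpha\in K\setminus\F\text{ and }R\in\F^{2\times2}.
\]
In particular $b_1,b$ are linearly independent, and so are $c_1,c$.
Restrict to the direct sum of~$\F^k$ and the span of $c_1,c$, and contract $\{x\in\F^k\mid b_1x=bx=0\}$.
The resulting minor is represented by $(I_2\mid\alpha I_2+R)$, and the change of coordinates $(x,y)\mapsto(x+Ry,y)$ identifies it with~$\cQ_\alpha$.
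\end{proof}

\begin{theo}\label{T-Never}
For $i=1,2$ let~$\cM_i$ be $\F_{q^{m_i}}$-representable, where $m_i\geq2$, and suppose that its full component has dimension greater than $2m_i(m_i-1)^2$.
Then $\cM_1\oplus\cM_2$ is multilinear and $\DD$-representable, but it is representable over no field.
\end{theo}

\begin{proof}
The full components are restrictions of the~$\cM_i$.
By Lemmas~\ref{L-Unavoid} and~\ref{L-Minor}, the sum has a minor $\cQ_\alpha\oplus\cQ_\beta$.
Now use Lemmas~\ref{L-Comm} and~\ref{L-Easy}(a), together with Corollaries~\ref{C-Div} and~\ref{C-Codes}.
\end{proof}

The \qM{} of an $\F_{q^m}$-linear code is full exactly when the code and its dual both have minimum rank distance at least~2.
So the theorem applies to any two such codes of length greater than $2m(m-1)^2$.
Moreover, for every~$q$ the sum $\cQ_\alpha\oplus\cQ_\beta$ is a purely multilinear \qM{} in the sense of~\cite{AlDe}, of rank~4 on~$\F^8$.

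\section{Scalar Extensions and Universal Summands}\label{S-Univ}

Finally we determine the \qM{}s that never obstruct the representability of a direct sum.

\begin{defi}
A \qM{}~$\cM$ is a \emph{universal summand} if $\cM\oplus\cN$ is representable for every representable \qM{}~$\cN$.
\end{defi}

Universal summands are representable.
They are closed under direct sums by associativity, and under minors by Lemma~\ref{L-Minor}.
To characterize them, we transport the cyclic flats of~$\cM$ to a larger ground field.

\begin{prop}\label{P-Ext}
Let $\cM=(\F^n,\rho)$ and $L=\F_{q^s}$. For an $L$-subspace $W\leq L^n$ put
\[
   \rho^L(W)=\min_{Z\in\cZ(\cM)}\big(\rho(Z)+\dim_L(W+Z_L)/Z_L\big).
\]
The minimum does not change if~$Z$ ranges over all of $\cL(\F^n)$.
The pair $\cM^L=(L^n,\rho^L)$ is a $q^s$-matroid, and $\rho^L(V_L)=\rho(V)$ for all $V\leq\F^n$.
We call~$\cM^L$ the \emph{scalar extension} of~$\cM$ to~$L$.
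\end{prop}

\begin{proof}
Write $\delta(W,X)=\dim_L(W+X_L)/X_L$.
Given $X\leq\F^n$, Theorem~\ref{T-Known}(b) provides a cyclic flat~$Z$ with $\rho(X)=\rho(Z)+\delta(X_L,Z)$.
Since $\delta(W,Z)\leq\delta(W,X)+\delta(X_L,Z)$, the first claim follows.
Taking $X=0$ gives $\rho^L(W)\leq\dim W$, and monotonicity is clear.
The dimension formula yields
\[
   \delta(W,X)+\delta(W',X')\geq\delta(W+W',X+X')+\delta(W\cap W',X\cap X'),
\]
and together with the submodularity of~$\rho$ this shows that~$\rho^L$ is submodular.
The identity $\rho^L(V_L)=\rho(V)$ is Theorem~\ref{T-Known}(b).
\end{proof}

Let $\cS_r(L)$ be the \qM{} of the Desarguesian spread.
Its ground space is~$L^r$, regarded as an $\F$-space, and the rank of a subspace is the dimension of its $L$-span.
It is $L$-representable.

\begin{theo}\label{T-Univ}
Let $\cM=(\F^n,\rho)$, let $\F\subseteq L\subseteq K$ be finite fields, and let $r\geq\max\{n,2\}$.
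The following are equivalent.
\begin{itemize}
\item[(i)] $\cM^L$ is $K$-representable.
\item[(ii)] $\cM\oplus\cN$ is $K$-representable for every $L$-representable \qM{}~$\cN$.
\item[(iii)] $\cM\oplus\cS_r(L)$ is $K$-representable.
\end{itemize}
As a consequence, $\cM$ is a universal summand if and only if all its scalar extensions are representable.
\end{theo}

\begin{proof}
``(i) $\Rightarrow$ (ii)''
Let the matrix~$G$ over~$K$ represent~$\cM^L$, and hence also~$\cM$.
Let the matrix~$H$ over~$L$ represent $\cN=(\F^{n'},\rho')$.
For $V\leq\F^n\oplus\F^{n'}$ put $W=V_L\cap\ker(H\pi_2)$, so that $\dim W=\dim V-\rho'(\pi_2V)$.
The rank of $\diag(G,H)$ on~$V$ equals
\[
    \rho'(\pi_2V)+\dim_KG(\pi_1W_K)=\rho'(\pi_2V)+\rho^L(\pi_1W).
\]
Choose $X\leq\F^n$ attaining the minimum for $\rho^L(\pi_1W)$, and put $V'=V\cap\pi_1^{-1}(X)$.
The map $W\to L^n/X_L$ induced by~$\pi_1$ has kernel $W\cap V'_L$, of dimension $\dim V'-\rho'(\pi_2V')$.
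Thus the rank above is
\[
   \rho'(\pi_2V)+\rho(X)+\dim W-\dim V'+\rho'(\pi_2V')=\dim V/V'+\rho(X)+\rho'(\pi_2V').
\]
Since $\pi_1V'\leq X$, this is at least the rank of~$V$ in $\cM\oplus\cN$.
The opposite inequality follows from Lemma~\ref{L-Easy}(b).
\\
``(ii) $\Rightarrow$ (iii)'' is clear.
\\
``(iii) $\Rightarrow$ (i)''
Take a representation $\diag(G,H)$ as in Lemma~\ref{L-Easy}(c), and view~$H$ as an $\F$-linear map $L^r\to K^r$.
For $v\neq0$ both $\F v$ and~$Lv$ have rank~1.
So $H(v)\neq0$ and $H(av)=\sigma_v(a)H(v)$ for some map $\sigma_v:L\to K$.
If $v,w$ are independent over~$L$, then $H(v),H(w)$ are independent over~$K$, and expanding $H(a(v+w))$ gives $\sigma_v=\sigma_w$.
Because $r\geq2$, all~$\sigma_v$ coincide with one map~$\sigma$, which is then an $\F$-linear field embedding of~$L$ into~$K$.
Applying an automorphism of~$K$ over~$\F$ to all entries of~$G$ and~$H$ does not change the \qM{}, so we may assume $\sigma={\rm id}$.
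After row operations, $H$ is the inclusion $L^r\subseteq K^r$.

Let now $W\leq L^n$.
As $r\geq n$, there is a matrix $\Psi\in L^{r\times n}$ with kernel~$W$.
Consider the $\F$-subspace $V=\{(v,\Psi v)\mid v\in\F^n\}$ of $\F^n\oplus L^r$.
Computed from the representation, its rank is
\[
    \rk\begin{pmatrix}G\\ \Psi\end{pmatrix}=n-\dim W+\dim_KG(W_K).
\]
Computed from~\eqref{e-DS}, it is
\[
    \min_{X\leq\F^n}\big(n-\dim X+\rho(X)+\dim_L(X_L+W)/W\big)=n-\dim W+\rho^L(W).
\]
Hence $\dim_KG(W_K)=\rho^L(W)$ for all~$W$, so~$G$ represents~$\cM^L$.
\\
The consequence follows because a field of representation may always be enlarged to contain~$L$.
\end{proof}

The criterion is easy to verify for the coordinate \qM{}s of Fulcher~\cite{Ful}.
For $S\subseteq\{1,\ldots,n\}$ let $E_S\leq\F^n$ be spanned by the standard basis vectors indexed by~$S$.

\begin{prop}\label{P-Coord}
Suppose that all cyclic flats of $\cM=(\F^n,\rho)$ are of the form~$E_S$, and that the matroid with rank function $S\mapsto\rho(E_S)$ is representable over~$\Fb$.
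Then~$\cM$ is a universal summand.
\end{prop}

\begin{proof}
Let the matrix~$G$ over~$\Fb$ represent the matroid.
Fix~$L$, and let $W\leq L^n$ have basis matrix~$Y$.
Let $\xi_1,\ldots,\xi_n$ be indeterminates.
By the Cauchy--Binet formula, the rank of $G\diag(\xi_1,\ldots,\xi_n)Y$ is the largest size of a set that indexes both independent columns of~$G$ and independent rows of~$Y$.
By the matroid intersection theorem~\cite{Edm} this equals
\[
    \min_S\big(\rho(E_S)+\dim_L(W+(E_S)_L)/(E_S)_L\big),
\]
which is $\rho^L(W)$ by Proposition~\ref{P-Ext}.
There are only finitely many~$W$, so the~$\xi_i$ can be specialized in~$\Fb$ without changing any of these ranks.
Thus~$\cM^L$ is representable, and Theorem~\ref{T-Univ} applies.
\end{proof}

In particular, such an~$\cM$ is representable.
This proves a conjecture of Fulcher \cite[Sec.~3]{Ful} for matroids representable in the characteristic of~$\F$, a restriction that is necessary by \cite[Thm.~4.4]{GJPoly}.
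The proposition covers all uniform \qM{}s, since their cyclic flats lie in $\{0,\F^n\}$.
So a direct sum of uniform \qM{}s, which is representable by~\cite{AJNZ}, remains representable after adding an arbitrary representable \qM{}.

We close with a case in which Sections~\ref{S-Obstr} and~\ref{S-Univ} together decide every pair.

\begin{exa}
Let $K=\F_{q^2}$.
A full $K$-representable \qM{} of rank~$k$ is equal to $\cS_k(K)$.
Indeed, a representation maps the ground space injectively onto an $\F$-subspace~$U$ that spans~$K^k$.
If $U\neq K^k$, there is a nonzero $K$-linear form~$\lambda$ such that $\lambda(U)$ lies in the kernel of the trace.
Then $U\cap\ker\lambda$ has codimension~1 in~$U$ and rank less than~$k$, which is impossible.

For $k\geq2$ the \qM{} $\cS_k(K)$ has the restriction $\cS_2(K)=\cQ_\alpha$ with $\alpha\in K\setminus\F$, whereas for $k\leq1$ it is uniform.
Now Theorem~\ref{T-Known}(c), Lemmas~\ref{L-Minor} and~\ref{L-Comm}, and Proposition~\ref{P-Coord} show that the direct sum of two $\F_{q^2}$-representable \qM{}s is representable if and only if one of the two full components has rank at most~1.
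\end{exa}

\end{document}
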